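\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\alg}[1]{\textsf{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Worst-Case Step Bounds for Simple Non-Monotone\\ Connected Components Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Tarjan proved that their concurrent connected components algorithm \alg{A} takes $O(\lg^2 n)$ steps on an $n$-vertex graph, and conjectured that it takes $O(\lg n)$.\footnote{Throughout, $\lg=\log_2$.} We disprove the conjecture. Algorithm \alg{A} can take $\Omega(\lg^2 n/\lg\lg n)$ steps, even if the maximum degree is three, so their bound is tight to within a factor of $\lg\lg n$. We also decide whether the two algorithms for which they had no polylogarithmic bound have one. Algorithm \alg{P} does: it takes $O(\lg^3 n)$ steps, and $O(\lg^2 n)$ on graphs of bounded degree. Algorithm SRT, for which an $O(\lg n)$ bound had been claimed, does not: it takes $\Theta(\sqrt n)$ steps in the worst case. So does the FastSV algorithm of Zhang, Azad, and Hu.
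\end{abstract}

\section{Introduction}\label{sec:intro}

The connected components of a graph with $n$ vertices and $m$ edges can be found in $O(\lg n)$ concurrent steps, as has been known since the work of Shiloach and Vishkin \cite{SV82}. Their algorithm and its many descendants give each vertex a parent, and alternate between using edges to find better parents and replacing parents by grandparents. The classical analyses rely on \emph{monotonicity}: the trees defined by the parents merge but never split. Some algorithms used on very large graphs give up this property and let any vertex move to a smaller parent \cite{SRT18,ZAH20}. This simplifies the code, but the classical analyses no longer apply.

Liu and Tarjan \cite{LT22} made a systematic study of such algorithms. They proved $O(\lg n)$ step bounds for two monotone ones. For the non-monotone algorithm \alg{A} they proved an $O(\lg^2 n)$ bound. For the non-monotone algorithm \alg{P}, and for the algorithm SRT of Stergiou, Rughwani, and Tsioutsiouliklis \cite{SRT18}, they left open whether any polylogarithmic bound holds. They conjectured that both \alg{A} and \alg{P} take $O(\lg n)$ steps. We know of no later progress on these questions.

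We prove the following worst-case step bounds, in which $\Delta$ is the maximum degree.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Algorithm & Previous bounds & New bound\\ \hline
\alg{A} & $\Omega(\lg n)$, $O(\lg^2 n)$ & $\Omega(\lg^2 n/\lg\lg n)$ (Theorem~\ref{thm:A})\\
\alg{P} & $\Omega(\lg n)$ & $O(\min\{\Delta,\lg n\}\lg^2 n)$ (Theorem~\ref{thm:P})\\
SRT, FastSV & $\Omega(\lg n)$ & $\Theta(\sqrt n)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower})
\end{tabular}
\end{center}
The first is our main result. It comes from a construction that postpones the run of \alg{A} on an arbitrary graph by $T$ rounds, while multiplying the size of the graph by only $O(T)$ and adding $2^{O(T)}$. The bound for SRT and FastSV is tight. The other two leave gaps: we do not know whether the factor of $\lg\lg n$ is needed for \alg{A}, and we do not settle the $O(\lg n)$ conjecture for \alg{P}.

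In \S\ref{sec:framework} we fix the model and terminology, and in \S\ref{sec:algorithms} we define the four algorithms. \S\ref{sec:efficiency} contains the step bounds. We compare our results with earlier work in \S\ref{sec:related} and list what remains open in \S\ref{sec:remarks}.

\section{Algorithmic Framework}\label{sec:framework}

We use the framework of \cite{LT22}. The input is an undirected graph with vertex set $[n]=\{1,\dots,n\}$. In stating bounds we assume that $n$ is sufficiently large and that there is at least one edge. We write $\Gamma[v]$ for the set consisting of $v$ and its neighbors, and $\dist$ for distance in the input graph.

Each vertex $v$ has a \emph{parent}, initially $v$ itself. Parents never increase. A vertex that is its own parent is a \emph{root}; once a vertex stops being a root it never becomes one again. We call $v$ a \emph{child} of its parent, counting a root as one of its own children. A vertex with no children is a \emph{leaf}. The goal is to make the parent of every vertex the smallest vertex in its component.

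An algorithm proceeds in \emph{rounds}. \emph{Time $t$} is the end of round $t$, and $p_t(v)$ is the parent of $v$ at time $t$. A round of any of our four algorithms takes $\Theta(1)$ steps, with one process per vertex and one per edge, on a COMBINING CRCW PRAM that resolves write conflicts by minimum. Thus it suffices to count rounds. Multiplying a step bound by $n+m$ gives the corresponding work bound.

\section{Algorithms}\label{sec:algorithms}

We describe round $t+1$ of each algorithm, writing $p$ for $p_t$. Algorithms \alg{A} and \alg{P} first do a \emph{connect}, which produces intermediate parents $q=q_{t+1}$, and then a \emph{shortcut}, which sets $p_{t+1}(v)=q(q(v))$. Algorithm \alg{A} also does an \emph{alter}, which changes the edges.

\begin{itemize}
\item Algorithm \alg{A}: Connect by setting
\[ q(v)=\min\bigl(\{p(v)\}\cup\{w : \{v,w\}\text{ is a current edge}\}\bigr). \]
Shortcut. Alter by replacing each edge $\{v,w\}$ with $\{p_{t+1}(v),p_{t+1}(w)\}$ and discarding loops.

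\item Algorithm \alg{P}: Connect by setting
\[ q(x)=\min\bigl(\{p(x)\}\cup\{p(u) : \{u,w\}\text{ is an edge and }p(w)=x\}\bigr). \]
Shortcut.
\end{itemize}
Parallel edges have no effect on \alg{A}, so we regard the current edges as a set. For the other two algorithms, let
\[ g(v)=\min_{w\in\Gamma[v]}p(w), \qquad g'(v)=\min_{w\in\Gamma[v]}p(p(w)). \]
\begin{itemize}
\item Algorithm SRT: Set $p_{t+1}(v)=\min\bigl(\{p(g(v))\}\cup\{g(u):p(u)=v\}\bigr)$.
\item Algorithm FastSV: Set $p_{t+1}(v)=\min\bigl(\{g'(v)\}\cup\{g'(u):p(u)=v\}\bigr)$.
\end{itemize}
These formulas restate the pseudocode for SRT in \cite[\S5]{LT22} and for FastSV in \cite[Algorithm 2]{ZAH20}. FastSV stops after a round in which no grandparent changes. The other three algorithms stop after a round in which no parent changes. Since $g'(v)\le p(g(v))\le g(v)$, both SRT and FastSV satisfy
\begin{equation}\label{eq:both}
p_{t+1}(v)\le p_t(g(v)) \qquad\text{and}\qquad p_{t+1}(p_t(v))\le g(v).
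\end{equation}

We end this section with a limit on how many roots can survive.

\begin{lemma}\label{lem:roots}
If \alg{A}, SRT, or FastSV is run on a connected graph, then at time $t+1$ there are at most $\max\{1,n/(t+1)\}$ roots.
\end{lemma}
\begin{proof}
For SRT and FastSV let $\varphi_t=p_t$. For \alg{A} let $\varphi_t=p_t\circ\dots\circ p_1$, so that the edges at time $t$ are the non-loop images under $\varphi_t$ of the input edges. In each case $\varphi_{t+1}(v)\le\varphi_t(w)$ if $\dist(v,w)\le1$. Hence $\varphi_t(v)\le r$ whenever $\dist(v,r)\le t$.

Let $r$ be a root at time $t+1$. Then $\varphi_t(r)=r$, and no input edge $\{v,w\}$ has $\varphi_t(w)<\varphi_t(v)=r$, since round $t+1$ would then give $r$ a smaller parent. By induction along a path from $r$, every $v$ with $\dist(v,r)\le t$ has $\varphi_t(v)=r$. Thus the balls of radius $t$ around the roots are disjoint. If there are at least two, each contains at least $t+1$ vertices.
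\end{proof}

\section{Efficiency}\label{sec:efficiency}

\subsection{Analysis of \alg{A}}\label{sec:A}

To slow down \alg{A} we keep many vertices roots for a long time. A root survives by absorbing its neighbors, which then pass it on to their descendants by shortcutting. One might expect this to use up exponentially many vertices per root. But consider a long path numbered in order, on which every parent is $2^t$ positions away at time $t$. If $L$ divides $2^t$, every vertex is in the same residue class modulo $L$ as its parent. Roots attached at every $L$-th position then absorb whole residue classes, at most two per round, and shortcutting does nothing to speed this up. Thus $L$ path vertices per root buy about $L/2$ rounds. When the path is used up, its edges join consecutive roots, and we can arrange for these edges to form any connected graph.

Fix an integer $k\ge1$ and let
\[ L=2^k,\qquad T=k+L/2+1,\qquad B=2^{T+1}-2L . \]
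Let $G$ be a connected graph with $m\ge1$ edges. Double its edges, take an Euler tour starting at vertex $1$, and omit the last step. This gives a walk $w_0,w_1,\dots,w_M$ with $w_0=1$ and $M=2m-1$. The walk traverses every edge of $G$, and the number of times it visits a vertex is the degree of that vertex. For $j\in[M]$ let $c_j=B+(j-1)L$.

The \emph{delay graph} $D(G)$ contains the vertices of $G$, which we call \emph{old}, but none of the edges of $G$. Its edges and its \emph{new} vertices are as follows.
\begin{itemize}
\item The \emph{spine} is a path $x_0,x_1,\dots,x_{c_M}$, where $x_0$ is the old vertex $1$ and the other vertices are new.
\item For each $j\in[M]$, \emph{tail $j$} is a path of $k+2L-2$ new vertices. One end is adjacent to $x_{c_j}$. The other end, the \emph{tip}, is adjacent to $w_j$.
\end{itemize}
Old vertices keep their numbers. Next come $x_1,x_2,\dots$ in order, and then the tails, each numbered in increasing order toward its tip. For a new vertex $v$, let $\sigma(v)$ be the next vertex on the path from $v$ to $x_0$ along the tails and spine. Then $\sigma(v)<v$. Let $\sigma(1)=1$.

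The tails keep the old vertices away from the spine until $L$ divides $2^t$. For $0\le t\le k$ let $\ell_t=k-t+2L-2^{t+1}$. Form $D_t$ from $D(G)$ by keeping only the $\ell_t$ vertices of each tail nearest the spine and joining $w_j$ to the resulting tip. Thus $D_0=D(G)$. Since $\ell_k=0$, in $D_k$ the tip joined to $w_j$ is $x_{c_j}$ itself.

\begin{lemma}\label{lem:tails}
Run \alg{A} on $D(G)$. At time $t\le k$ all old vertices are roots and the edges are those of $D_t$. If $t\ge1$, every new vertex $v$ of $D_t$ has parent $\sigma^{2^t}(v)$.
\end{lemma}
\begin{proof}
The lemma is true for $t=0$. Suppose it holds for some $t<k$, and consider round $t+1$. Old vertices have only new neighbors, so they remain roots. Since $\ell_t=\ell_{t+1}+1+2^{t+1}$, the parent of tip $j$ is in tail $j$, so the connect changes this parent to $w_j$. Any other new vertex $v$ of $D_t$ has smallest neighbor $\sigma(v)$, so $q(v)=\sigma^{2^t}(v)$, whether or not $t=0$. This vertex is not a tip, so the shortcut gives $v$ the parent $\sigma^{2^{t+1}}(v)$.

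The alter deletes the edge from $w_j$ to its tip $y$. It replaces $\{y,\sigma(y)\}$ by the edge from $w_j$ to $\sigma^{1+2^{t+1}}(y)$, which is tip $j$ of $D_{t+1}$. It moves every other edge $2^{t+1}$ positions along its path to $x_0$, deleting the edges that become loops. These other edges form the union of the paths to $x_0$ from the vertices $\sigma(y)$, $y$ a tip, because tail $M$ is attached to the end of the spine. Hence their images form the union of the paths to $x_0$ from the tips of $D_{t+1}$.
\end{proof}

To follow the rest of the run, let $x_i=1$ for all $i\le0$. An \emph{index} is any integer $i\le c_M$. For an index $i$ let $\delta(i)=\min_j|i-c_j|$. Since consecutive $c_j$'s differ by the even number $L$,
\begin{equation}\label{eq:delta}
\delta(i-L)\ge\delta(i) \qquad\text{and}\qquad |\delta(i)-\delta(i-1)|=1 .
\end{equation}
Also, if $h\le L/2$ then $\delta(i)=h$ exactly when $|i-c_j|=h$ for some $j$. For $h\ge0$ define
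\[ z_h(i)=x_{\,i-2^{k+h+1}+2L}. \]
Then $z_0(i)=x_i$ and $z_{h+1}(i)=z_h(i-2^{k+h+1})$.

\begin{lemma}\label{lem:spine}
Run \alg{A} on $D(G)$. For $0\le h\le L/2$, the following hold at time $t=k+h$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item All old vertices are roots.
\item If $\delta(i)\ge h$, the parent of $z_h(i)$ is $z_h(i-2^t)$.
\item The edges are the non-loop pairs $\{z_h(i-1),z_h(i)\}$ with $\delta(i-1)\ge h$ and $\delta(i)\ge h$, and the pairs $\{w_j,z_h(i)\}$ with $|i-c_j|=h$.
\end{enumerate}
At time $T$, all old vertices are roots and the edges are those of $G$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:tails} gives (i)--(iii) for $h=0$. Suppose they hold for some $h\le L/2$, and consider round $t+1$, where $t=k+h\le T-1$.

Let $\delta(i)=h$. Then $i\ge B-L/2$, so the parent $z_h(i-2^t)$ of $z_h(i)$ has subscript at least
\[ (B-L/2)-2^{T-1}-2^{T}+2L=2^{T-1}-L/2>0 . \]
Thus $z_h(i)$, its parent, and $z_h(i-1)$ are new. It follows that the connect makes $z_h(i)$ a child of the smallest $w_j$ such that $|i-c_j|=h$. It also follows that no edge joins two old vertices, so all old vertices remain roots and the shortcut does not change the parent of $z_h(i)$.

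Now let $\delta(i)>h$. Either $z_h(i)=1$, or the neighbors of $z_h(i)$ are among $z_h(i-1)$ and $z_h(i+1)$, neither of which is smaller than $z_h(i-2^t)$. In both cases $q(z_h(i))=z_h(i-2^t)$. Since $L$ divides $2^t$, (\ref{eq:delta}) gives $\delta(i-2^t)>h$, so the same applies to the index $i-2^t$. Hence
\begin{equation}\label{eq:shift}
p_{t+1}(z_h(i))=z_h(i-2^{t+1})=z_{h+1}(i)\qquad\text{whenever }\delta(i)>h .
\end{equation}

Suppose $h<L/2$. We have shown (i) for $h+1$. Applying (\ref{eq:shift}) to the index $i-2^{t+1}$ gives (ii). For (iii), each index $i$ with $\delta(i)=h$ is at distance $h$ from exactly one $c_j$, so the alter deletes the edge $\{w_j,z_h(i)\}$. By (\ref{eq:delta}), every other edge joins two consecutive indices of one of two kinds. If both have $\delta>h$, the edge becomes $\{z_{h+1}(i-1),z_{h+1}(i)\}$. Otherwise they are $c_j\pm h$ and $c_j\pm(h+1)$ for some $j$ and some choice of sign, and the edge becomes $\{w_j,z_{h+1}(c_j\pm(h+1))\}$. These are exactly the edges listed in (iii).

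Suppose $h=L/2$, so that $t+1=T$. The indices with $\delta(i)\ge h$ are the midpoints $c_j+L/2$ for $1\le j<M$ and all $i\le c_1-L/2$. The vertex $z_h(c_j+L/2)$ is adjacent only to $w_j$ and $w_{j+1}$, and it becomes a child of the smaller. The alter deletes one of its edges and turns the other into $\{w_j,w_{j+1}\}$. The vertex $z_h(c_1-L/2)$ becomes a child of $w_1$. For $i<c_1-L/2$, by (\ref{eq:shift}) the new parent of $z_h(i)$ is $x_{i-B}=1=w_0$. Thus the remaining edges yield $\{w_0,w_1\}$ and nothing else. The edges at time $T$ are therefore those of the walk, which are those of $G$.
\end{proof}

\begin{lemma}\label{lem:delay}
The graph $D(G)$ is connected and has at most $8Lm+4L\cdot2^{L/2}$ edges. If $G$ has maximum degree at most three, so does $D(G)$. Algorithm \alg{A} takes at least $T$ more rounds on $D(G)$ than on $G$.
\end{lemma}
\begin{proof}
Every new vertex has degree at most three. An old vertex has one edge for each of its occurrences in the walk, with $\{x_0,x_1\}$ accounting for $w_0$. Hence its degree is the same as in $G$, and $D(G)$ is connected. The number of edges is
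\[ B+(M-1)L+M(k+2L-1)\le 2^{T+1}+4LM\le 4L\cdot2^{L/2}+8Lm. \]
Each of the first $T$ rounds changes a parent. By Lemma~\ref{lem:spine}, after these rounds the old vertices and the edges are in the initial state of a run on $G$. No new vertex is an edge end or the parent of an old vertex, so the new vertices have no further influence on the old ones.
\end{proof}

\begin{theorem}\label{thm:A}
For every sufficiently large $n$ there is a connected graph with at most $n$ vertices and maximum degree three on which algorithm \alg{A} takes $\Omega(\lg^2 n/\lg\lg n)$ steps.
\end{theorem}
\begin{proof}
Let $L=2^k$ be the largest power of two such that $2^L<n$. Then $L\ge(\lg n)/2$. Let $G_0$ be a single edge and let $G_{i+1}=D(G_i)$. By Lemma~\ref{lem:delay} and induction, $G_i$ is connected, has maximum degree at most three, and has at most $2^{L/2}(12L)^i$ edges, and \alg{A} takes at least $iT$ rounds on it. Let $s=\lfloor L/(2k+8)\rfloor$. Since $12L\le2^{k+4}$, the graph $G_s$ has at most $2^L$ edges and hence at most $n$ vertices. The number of rounds is at least $sL/2=\Omega(L^2/\lg L)$.
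\end{proof}

Together with the $O(\lg^2 n)$ upper bound of \cite{LT22}, Theorem~\ref{thm:A} shows that the worst-case number of steps of \alg{A} is $(\lg n)^{2-o(1)}$.

\subsection{Analysis of \alg{P}}\label{sec:P}

The difficulty with \alg{P} is that a tree can sit unchanged for many rounds, so the number of non-leaves need not decrease quickly. We count instead the vertices that will at some point acquire a child. It is convenient to let the rounds continue forever; after the algorithm would have stopped they change nothing.

A vertex $z$ is \emph{chosen} in round $j$ if the connect or the shortcut of that round changes the parent of some vertex to $z$. Let $U_j$ be the set of vertices chosen in round $j$ or later. Let $I_j$ be the set of non-leaves at time $j$, which is the image of $p_j$. Every value of $q_j$ is in $I_{j-1}$, so $I_j\subseteq I_{j-1}$. Also, the connect in round $j$ changes only parents of vertices in $I_{j-1}$. Let $X_j$ be the set of vertices in $I_{j-1}$ that are not roots at time $j-1$.

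\begin{lemma}\label{lem:basic}
The following hold for every round $j$ of \alg{P}.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $z$ is chosen in round $j$, then $z=q_j(b)$ for some $b\in I_{j-1}$ with $b>z$.
\item If $z$ is not chosen in round $j$ and $p_j(v)=z$, then $p_{j-1}(v)=z$ and $z$ is a root at time $j$. In particular, every vertex in $X_{j+1}$ is chosen in round $j$.
\item If $\{u,w\}$ is an edge and $p_j(w)>p_{j-1}(u)$, then $q_j(w)<p_{j-1}(w)$ and $w\in X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose the parent of $v$ changes to $z$. Take $b=v$ if this happens in the connect, and $b=q_j(v)$ if it happens in the shortcut. In (ii) we have $p_{j-1}(v)=q_j(v)=z$, so $z=p_j(v)=q_j(z)$. For (iii), let $x=p_{j-1}(w)$. Then
\[ q_j(x)\le p_{j-1}(u)<p_j(w)=q_j(q_j(w))\le q_j(w), \]
so $x$ is neither $q_j(w)$ nor $w$. Thus the connect changes the parent of $w$, and $w$ is not a root before it.
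\end{proof}

Fix a round $t\ge1$, and let $U=U_t$ and $N=|U|$. By Lemma~\ref{lem:basic}(ii), $X_j\subseteq U$ for $j>t$. We shall bound $\sum_{j\ge t+3}|U_j|$ in terms of $N$.

Roots outside $U$ may far outnumber $U$, so we must account for them indirectly. For $j\ge t+3$, we say that $w$ \emph{releases} $y$ in round $j$, \emph{via} $u$, if $y\notin U$ is a root at time $j-1$, $\{u,w\}$ is an edge, $p_{j-1}(u)=y$, and $q_j(y)=p_{j-1}(w)<y$. Every root outside $U$ that stops being a root in round $j\ge t+3$ is released by some vertex.

\begin{lemma}\label{lem:release}
If $w$ releases $y$ in round $j$ via $u$, then $p_i(u)=y$ for $t-1\le i\le j-1$, $p_{j-2}(w)\ge y$, and $w\in X_{j-2}$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:basic}(ii). The second holds because otherwise the connect in round $j-1$ would make $y$ a non-root. If $p_{j-2}(w)>y=p_{j-3}(u)$, the third follows from Lemma~\ref{lem:basic}(iii).

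Suppose $p_{j-2}(w)=y$. Then $p_{j-3}(w)=y$ by Lemma~\ref{lem:basic}(ii). At time $j-1$, vertex $y$ is a root and $p_{j-1}(w)<y$. Hence $w\ne y$, and the connect in round $j-1$ changes the parent of $w$. Thus $w\in I_{j-2}\subseteq I_{j-3}$, and $w\in X_{j-2}$.
\end{proof}

Let $h_j$ be the number of vertices of $U$ that stop being roots in round $j$. Then $\sum_j h_j\le N$.

\begin{lemma}\label{lem:U}
For $j\ge t+3$, $|U_j|\le3|X_j|+|X_{j-2}|+h_j$.
\end{lemma}
\begin{proof}
Suppose $z$ is chosen in round $j$, and write $z=q_j(b)$ as in Lemma~\ref{lem:basic}(i). Then $b$ is in $X_j$, or is counted by $h_j$, or is released in round $j$. In the last case $z=p_{j-1}(w)$ for some $w\in X_{j-2}$ by Lemma~\ref{lem:release}. Thus there are at most $|X_j|+h_j+|X_{j-2}|$ such vertices $z$.

Suppose $z\in U_j$ is not chosen in round $j$. Let $s>j$ be the next round in which it is chosen, and write $z=q_s(b)$ with $b\in I_{s-1}$ and $b>z$. By Lemma~\ref{lem:basic}(ii), every child of $z$ at time $s-1$ was a child of $z$ at time $j-1$. If $b$ is such a child, then $b\in X_j$ and $z=p_{j-1}(b)$.

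Otherwise there is an edge $\{u,w\}$ with $p_{s-1}(w)=b$ and $p_{s-1}(u)=z$, and $z$ is the minimum of $p_{s-1}$ over the neighbors of $w$. Since $p_{j-1}(u)=z$ and parents never increase, $z$ is also the minimum of $p_{j-1}$ over the neighbors of $w$. Since $p_j(w)\ge b>p_{j-1}(u)$, Lemma~\ref{lem:basic}(iii) gives $w\in X_j$. In each of the two cases $z$ is determined by a vertex of $X_j$, so there are at most $2|X_j|$ such vertices $z$.
\end{proof}

To bound the sizes of the sets $X_j$ we use a real-valued version of the levels of \cite{LT22}. Let $\ell_j(v)=v-q_j(v)$. Define the \emph{level} of $v$ in round $j$ to be $\lambda_j(v)=\lg\max\{1,\ell_j(v)\}$, and its \emph{gain} to be $\gamma_j(v)=\lambda_{j+1}(v)-\lambda_j(v)$. Gains are non-negative, and the gains of any one vertex sum to at most $\lg n$. The shortcut in round $j$ ensures that
\begin{equation}\label{eq:add}
\ell_{j+1}(v)\ge\ell_j(v)+\ell_j(q_j(v)).
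\end{equation}
Call $z\in X_j$ a \emph{top} of round $j$ if no $b\in X_j$ has $q_j(b)=z$. Let $\tau_j$ be the number of tops of round $j$.

\begin{lemma}\label{lem:chains}
$|X_j|\le\sum_{v\in X_j}\gamma_j(v)+(1+\frac12\lg n)\,\tau_j$.
\end{lemma}
\begin{proof}
For each $z\in X_j$ that is not a top, select one arc $(b,z)$ with $b\in X_j$ and $q_j(b)=z$. The selected arcs partition $X_j$ into $\tau_j$ paths. Let $v_1,\dots,v_r$ be one of them, with $q_j(v_i)=v_{i+1}$. By (\ref{eq:add}), $\ell_{j+1}(v_i)\ge2\sqrt{\ell_j(v_i)\ell_j(v_{i+1})}$ for $i<r$, so
\[ \gamma_j(v_i)\ge1+\tfrac12\bigl(\lambda_j(v_{i+1})-\lambda_j(v_i)\bigr). \]
Summing over $i$, the gains on the path total at least $r-1-\frac12\lg n$.
\end{proof}

\begin{lemma}\label{lem:tops}
$\sum_{j\ge t+3}\tau_j\le N\bigl(2+\min\{\Delta,\,1+4\lg n\}\bigr)$.
\end{lemma}
\begin{proof}
We count the pairs $(z,j)$ such that $z$ is a top of round $j\ge t+3$. If $z\notin X_{j+1}$, then $z$ becomes a leaf in round $j$, which happens only once. This accounts for at most $N$ pairs. Otherwise $z$ is chosen in round $j$, so $z=q_j(b)$ for some $b\in I_{j-1}$ with $b>z$. Since $z$ is a top, $b$ stops being a root in round $j$. At most $N$ pairs have $b\in U$. For each remaining pair, some $w\in U$ releases $b$ in round $j$, and $z=p_{j-1}(w)$. Assign the pair to $w$.

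At most one pair per round is assigned to $w$. A root released via $u$ must be $p_{t-1}(u)$, and it is released in only one round. Thus at most $\Delta$ pairs are assigned to $w$, which gives the first bound.

For the second bound, let $s$ be the last round in which $w$ releases a root, say $y$ via $u$. Let $\theta_i=p_i(w)-y$, which is non-increasing in $i$. At most one pair assigned to $w$ has $j=s$. Consider one with $j<s$. By Lemma~\ref{lem:release}, $z=p_{j-1}(w)\ge y$. At time $j-1$, $y$ is a root and $z$ is not, so $\theta_{j-1}\ge1$. Because of the edge $\{u,w\}$ we have $q_j(z)\le y$, that is, $\ell_j(z)\ge\theta_{j-1}$.

At most $\lg n$ of these pairs have $\theta_{j-2}\ge2\theta_{j-1}$. Suppose $\theta_{j-2}<2\theta_{j-1}$, and let $a=q_{j-1}(w)$. Since $p_{j-1}(w)>y=p_{j-2}(u)$, Lemma~\ref{lem:basic}(iii) gives $a<p_{j-2}(w)$. Thus $a$ is chosen in round $j-1$, and $a\in U$. We have $q_{j-1}(a)=z$, and $q_{j-1}(z)<z$ because $z$ is not a root at time $j-1$. Hence $a\neq z$ and
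\[ 1\le\ell_{j-1}(a)=a-z<\theta_{j-2}-\theta_{j-1}<\theta_{j-1}\le\ell_j(z). \]
If $\ell_{j-1}(z)\le\ell_{j-1}(a)/2$, then $\gamma_{j-1}(z)\ge1$. If not, then $\gamma_{j-1}(a)\ge\lg(3/2)>1/2$ by (\ref{eq:add}). The gains of the vertices of $U$ total at most $N\lg n$, and $a$ and $j$ determine $z$. Hence, over all $w$, the first alternative occurs for at most $N\lg n$ pairs and the second for at most $2N\lg n$. Altogether at most $N(1+4\lg n)$ pairs are assigned.
\end{proof}

\begin{theorem}\label{thm:P}
Algorithm \alg{P} takes $O(\min\{\Delta,\lg n\}\lg^2 n)$ steps.
\end{theorem}
\begin{proof}
Let $\mu=\min\{\Delta,\lg n\}$. Lemmas~\ref{lem:chains} and~\ref{lem:tops} give $\sum_{j\ge t+3}|X_j|=O(\mu N\lg n)$. Also, $X_{t+1}$ and $X_{t+2}$ have at most $N$ vertices each. By Lemma~\ref{lem:U},
\[ \sum_{j\ge t+3}|U_j|=O(\mu N\lg n). \]
The sets $U_j$ are nested, so $|U_j|\le|U_t|/2$ for some $j=t+O(\mu\lg n)$. Since $t$ was arbitrary, $U_j$ is empty for some $j=O(\mu\lg^2 n)$. No parent changes in round $j$.
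\end{proof}

\subsection{Analysis of SRT and FastSV}\label{sec:SRT}

\begin{theorem}\label{thm:upper}
Algorithms SRT and FastSV take $O(\sqrt n)$ steps.
\end{theorem}
\begin{proof}
Components do not interact, so assume the graph is connected. Let $S$ be the set of roots at time $t_0=\lceil\sqrt n\rceil$. By Lemma~\ref{lem:roots}, $|S|\le\sqrt n$. Let $\rho(v)$ be the largest vertex of $S$ not exceeding $v$; it exists because $1\in S$. We claim that
\[ p_{t_0+j}(v)\le\max\{v-2^j,\rho(v)\}\qquad\text{for all $v$ and all $j\ge0$.} \]
This holds for $j=0$. Suppose it holds for $j$, and consider the next round. If $g(v)\le\rho(v)$, the new parent of $v$ is at most $\rho(v)$. Otherwise $g(v)\le v-2^j$ and $\rho(g(v))=\rho(v)$, and the claim for $j+1$ follows from (\ref{eq:both}) and the claim for $g(v)$.

Thus $p_t(v)\le\rho(v)$ for all $v$ once $t\ge t_0+\lg n$. For such a $t$ let $r=\rho(\max_v p_t(v))$. By (\ref{eq:both}), all parents are at most $r$ at time $t+1$. Suppose $r>1$ and some vertex has parent $r$ at that time. Then some edge joins a child of $r$ to a vertex with a smaller parent, so $p_{t+2}(r)<r$. By (\ref{eq:both}) again, all parents are less than $r$ at time $t+3$. Hence $r$ decreases every three rounds until it is $1$, after which one more round makes all parents $1$. The number of rounds is at most $t_0+\lg n+3|S|+O(1)$.
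\end{proof}

The matching lower bound exploits a lag. In both algorithms, the children of a vertex read its \emph{old} parent in the same round in which it gets a new one. We arrange that in each round most vertices share one parent. This parent learns of vertex $1$, but just too late: its children have already moved on to another vertex, which suffers the same fate one round later.

Let $k\ge3$, and let $H=2^a-1$ be the least number of this form exceeding $8k$. Start with $k+1$ \emph{sources} $s_0,\dots,s_k$, and add the following paths, whose interior vertices are all distinct.
\begin{itemize}
\item For $1\le j\le k$, a path of $H$ edges from $s_j$ to a further vertex $y_j$.
\item For $1\le j<k$, a path of $2j-1$ edges from $y_j$ to $y_{j+1}$, called \emph{bridge $j$}.
\item For $2\le j<k$, a path of $H-j+2$ edges from each of the two middle vertices of bridge $j$ to $s_0$.
\item A path of $H$ edges from $s_0$ to $s_1$. Call its two middle vertices $u_0$ and $u_1$, with $u_0$ nearer $s_0$.
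\end{itemize}
This graph has $O(k^2)$ vertices and edges. The \emph{height} of a vertex is its distance to the nearest source. Number the vertices in non-decreasing order of height, with $s_0>s_1>\dots>s_k=1$.

Each $y_j$ has height $H$. On bridge $j$, the interior vertices have height $H$ next to either end, decreasing to $H-j+2$ in the middle. Every non-source $v$ has exactly one neighbor $\sigma(v)$ of smaller height. Let $\sigma$ fix the sources. Then $\sigma$ defines one tree for each source. An edge between different trees either has both ends of height $H$, or is $\{u_0,u_1\}$, whose ends have height $(H-1)/2$.

For $j\ge1$ let $C_j$ be the vertex set of the tree of $s_j$, with $u_0$ added if $j=1$. For $i<j$ we have
\begin{equation}\label{eq:dist}
\dist(s_i,C_j)\ge4k\quad(i\ge0),\qquad\qquad \dist(C_i,C_j)\ge2j-3\quad(i\ge1).
\end{equation}
The first inequality holds because $(H-1)/2\ge4k$. The second holds because a path from $C_i$ to $C_j$ either visits $s_0$ or traverses bridge $j-1$.

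\begin{lemma}\label{lem:setup}
In both algorithms, $p_t=\sigma^{2^t-1}$ for $t<a$. At time $a$, every vertex of $C_j$ has parent $s_j$, vertex $s_0$ has parent $s_1$, and every other vertex has parent $s_0$.
\end{lemma}
\begin{proof}
We first show that for $0\le i<H$,
\[ \min_{w\in\Gamma[v]}\sigma^i(w)=\sigma^{i+1}(v), \]
except that the minimum is $s_1$ if $v=u_0$ and $i\ge(H-1)/2$. If the height of $v$ exceeds $i$, then $w=\sigma(v)$ gives the unique candidate of least height. Otherwise $\sigma^i(v)=\sigma^{i+1}(v)$ is the source of the tree of $v$. A smaller candidate can only come from another tree, and since the height of $v$ is less than $H$, this happens only for $v=u_0$.

Now suppose $p_t=\sigma^i$, where $i=2^t-1$ and $t<a$. Then $g=\sigma^{i+1}$ and $g'=\sigma^{2i+1}$, except that $g(u_0)=g'(u_0)=s_1$ if $t=a-1$. Apart from this exception, the first candidate for the new parent of $v$ is $\sigma^{2i+1}(v)$ in both algorithms. The candidate supplied by a child of $v$ is $\sigma(v)$ in SRT and $\sigma^{i+1}(v)$ in FastSV, and neither is smaller. Hence $p_{t+1}=\sigma^{2i+1}$. In round $a$ we have $2i+1=H$, and the exception makes $s_1$ the new parent of both $u_0$ and its old parent $s_0$.
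\end{proof}

\begin{lemma}\label{lem:steady}
In both algorithms, for $0\le h\le k-2$, the parent of $v$ at time $a+h$ is the smallest of the following:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $s_h$;
\item each $s_j$ with $j>h$ and $\dist(v,C_j)\le h$;
\item $s_{h+1}$, if $v=s_h$;
\item $1$, if $\dist(v,s_i)<h-i$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:setup} is the case $h=0$. Suppose the lemma holds for some $h\le k-3$, and let $p=p_{a+h}$. All parents are among $s_h,\dots,s_k$. By (\ref{eq:dist}), $p(s_h)=s_{h+1}$ and $s_j$ is a root for $j>h$. Thus $p$ is non-decreasing on the set of parents, so $g'(v)=p(g(v))$.

We obtain $g(v)$ from (i)--(iv) by enlarging by one the radius of each non-empty region. Therefore $p(g(v))$ is the smallest of: $s_{h+1}$; each $s_j$ with $j>h+1$ and $\dist(v,C_j)\le h+1$; and $1$, if $\dist(v,s_i)<h+1-i$ for some $i<h$. To complete the induction we show that the candidates supplied by children give $s_h$ the parent $1$, give $s_{h+1}$ the parent $s_{h+2}$, and have no other effect. A child $u$ supplies the same candidate in both algorithms unless $g(u)=s_h$. In that case $u$ is a child of $s_h$, and the difference will not matter.

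Consider the vertex on bridge $k-1$ at distance $h+1$ from $y_k$. Its distance from $y_{k-1}$ is $2k-4-h>h$, and it is far from every source, so its parent is $s_h$. It has a neighbor with parent $s_k=1$. Hence $s_h$ gets the parent $1$.

Let $u$ be a child of $s_j$, where $j>h$. If $u=s_h$, then $g(u)=s_{h+1}=s_j$ by (\ref{eq:dist}). Otherwise $\dist(u,C_j)\le h$. By the first inequality of (\ref{eq:dist}), no vertex of $\Gamma[u]$ satisfies the condition in (iii) or (iv). So $g(u)<s_j$ only if $\dist(u,C_{j'})\le h+1$ for some $j'>j$. By the second inequality this requires $2j'-3\le2h+1$, which forces $j=h+1$ and $j'=h+2$. This case does occur: the two middle vertices of bridge $h+1$ have parents $s_{h+1}$ and $s_{h+2}$. Thus $s_{h+1}$ gets the parent $s_{h+2}$, and $s_j$ remains a root for $j>h+1$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a connected graph with at most $n$ vertices and $O(n)$ edges on which SRT and FastSV take $\Omega(\sqrt n)$ steps.
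\end{theorem}
\begin{proof}
Take the graph above with $k=\Theta(\sqrt n)$. By Lemma~\ref{lem:setup}, each of the first $a$ rounds changes the parent and the grandparent of $y_k$. By Lemma~\ref{lem:steady}, for $0\le h\le k-3$, round $a+h+1$ changes the parent and the grandparent of the vertex on bridge $k-1$ at distance $h+1$ from $y_k$. Thus both algorithms take more than $a+k-2$ rounds.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Liu and Tarjan \cite{LT22}, which supplies our framework and our questions. We have also used two of its ideas. The first is their lower bound for algorithm \alg{S}, which shortcuts until all trees are flat. They build a \emph{generator}, a graph that turns into a given graph after one round and has twice as many vertices. Our delay graph plays the same role. Iterating a generator costs a factor of $2^T$ for $T$ rounds, which cannot give more than a logarithmic number of rounds. What is new in \S\ref{sec:A} is the use of residue classes to reduce this factor to $O(T)$.

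The second idea is to measure progress by the logarithm of the difference between a vertex and its parent. Liu and Tarjan adapted it from the analysis of path halving by Tarjan and van Leeuwen \cite{TvL84}, and Lemma~\ref{lem:chains} is a variant of their lemma on levels along a path. The preliminary version \cite{LT19} of their paper claimed an $O(\lg^2 n)$ bound for \alg{P}. They withdrew the claim in \cite{LT22} after Pei-Duo Yu found a gap in the proof. Theorem~\ref{thm:P} restores the bound for graphs of bounded degree and comes within a factor of $\lg n$ of it in general.

Stergiou, Rughwani, and Tsioutsiouliklis \cite{SRT18} ran their algorithm on graphs with trillions of edges and stated that it converges in $O(\lg n)$ steps. Liu and Tarjan questioned the analysis but gave no counterexample. Theorem~\ref{thm:lower} shows that the statement is false for the algorithm as formulated in \cite{LT22}. FastSV was proposed and evaluated experimentally by Zhang, Azad, and Hu \cite{ZAH20}, and it is used in the LAGraph library \cite{LAGraph}. We know of no earlier superlogarithmic lower bound for it. Our example uses a contrived graph and numbering, and does not conflict with the good performance these authors observed.

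Other simple algorithms have a logarithmic step bound as an open possibility. They include the two-phase algorithm of Kiveris et al.\ \cite{Kiv14}, which takes $O(\lg^2 n)$ rounds, and the label propagation algorithm of Burkhardt \cite{Bur}, who conjectures an $O(\lg n)$ bound. Our results do not apply to these.

Our lower bounds concern particular algorithms and not the problem itself. Monotone algorithms take $O(\lg n)$ steps \cite{SV82,AS87,LT22}, and more elaborate randomized algorithms are faster still on graphs of small diameter \cite{And18,Beh19,LTZ20}.

\section{Remarks}\label{sec:remarks}

Algorithm \alg{A} differs from the $O(\lg n)$-step algorithm \alg{RA} of \cite{LT22} only in letting the connect change the parents of non-roots. Theorem~\ref{thm:A} shows that this extra freedom can cost a factor of nearly $\lg n$.

The main question we leave open is the exact worst-case bound for \alg{A}, which lies between $\lg^2 n/\lg\lg n$ and $\lg^2 n$. A more economical delay graph will not close the gap. By Lemma~\ref{lem:roots}, a connected graph that still has $r\ge2$ roots after $T$ rounds has at least $rT$ vertices. If $G$ has bounded degree and $r\ge2^{L/2}$ vertices, then $D(G)$ has $O(rT)$ vertices, so it is optimal to within a constant factor. A lower bound of $\Omega(\lg^2 n)$ would need some way to hold vertices in reserve other than keeping them roots.

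For \alg{P} the gap is wider, from $\Omega(\lg n)$ to $O(\lg^3 n)$. The proof of Theorem~\ref{thm:A} does not carry over, because in \alg{P} an absorbed vertex keeps its original edges, and these can bring different roots into contact early. The factor $\min\{\Delta,\lg n\}$ in Theorem~\ref{thm:P} arises only in Lemma~\ref{lem:tops}, so an $O(N)$ bound there would give $O(\lg^2 n)$ steps on all graphs.

Finally, both of our bad examples depend on the vertex numbering. Liu and Tarjan \cite{LT22} announce joint work with Zlatin giving a high-probability $O(\lg n)$ bound for \alg{A} when the vertices are numbered at random. Given that result, Theorem~\ref{thm:A} shows that random numbering improves \alg{A} asymptotically.

\end{document}
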